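\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hol}{\mathrm{Hol}}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Dpa}{\mathcal D^p_\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\begin{document}

\title[The Hilbert matrix and its invariant subspaces]{The Hilbert matrix on spaces of analytic functions: a convolution model and invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hilbert operator $\h$ up to similarity on the Hardy spaces $H^p$, the weighted Bergman spaces $A^p_\alpha$ and the Dirichlet type spaces $\Dpa$, $1<p<\infty$. One explicit transform turns it into a convolution on all of them. We deduce a description of the commutant of $\h$ on $H^p$ and a Beurling theorem for its invariant subspaces in $\mathcal D^2_\alpha$ and $A^2_\alpha$. In contrast, on every $H^p$ with $p\ne2$ the operator has invariant subspaces of arbitrary index, and some of them are not finitely generated. The construction also yields shift invariant subspaces of arbitrary index in $\ell^p$ for $1<p<2$.
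\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hilbert operator}
Let $\D$ be the open unit disc and let $\hol(\D)$ be the set of functions analytic there. Applying the Hilbert matrix $\big(\frac1{j+k+1}\big)_{j,k\ge0}$ to the coefficients of $f(z)=\sum a_kz^k$ produces the \emph{Hilbert operator}
\[
\h f(z)=\sum_{j=0}^\infty\Big(\sum_{k=0}^\infty\frac{a_k}{j+k+1}\Big)z^j=\int_0^1\frac{f(t)}{1-tz}\,dt .
\]
On $H^2$ this operator is self-adjoint and well understood. Magnus \cite{Mag} showed that its spectrum is $[0,\pi]$, and Rosenblum \cite{R} diagonalized it.

On other spaces, work has concentrated on the size of $\h$ and on its spectrum. Boundedness was proved on Hardy spaces in \cite{DiS} and on Bergman spaces in \cite{Di}. Galanopoulos, Girela, Pel\'aez and Siskakis \cite{GGPS} treated weighted Bergman and Dirichlet type spaces, as part of their study of the operators $f\mapsto\int_0^1f(t)g'(tz)\,dt$. For the question on these operators that they left open, see \cite{NPW,Ma}. The norm of $\h$ is the subject of \cite{DJV,BK,BTW,WZZ}, and its essential norm is computed in \cite{LMN}. The eigenfunctions are described in \cite{AMS}, and the spectrum on $H^p$ in \cite{Si}.

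These results do not say which operators commute with $\h$ or which subspaces it leaves invariant. For the Ces\`aro operator, questions of this kind have been approached through the model of Kriete and Trutt \cite{KT} and through semigroups \cite{GP,BGRS}. Our purpose is to find a model for $\h$ on all the spaces on which it is studied in \cite{GGPS}, and to use it on these questions. The results are stated in Section~\ref{main}.

\subsection{Spaces of analytic functions}
Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

\subsubsection{Hardy, Bergman and Dirichlet type spaces}
We write $H^p$ for the Hardy space of $\D$ \cite{D}. For $\alpha>-1$, the Bergman space is $A^p_\alpha=\hol(\D)\cap L^p((1-|z|^2)^\alpha dA)$, and $\Dpa$ is defined by the norm
\[
\|f\|_{\Dpa}^p=|f(0)|^p+\|f'\|^p_{A^p_\alpha}.
\]
With equivalent norms, $A^p_\alpha=\mathcal D^p_{\alpha+p}$ and $H^2=\mathcal D^2_1$.

\subsubsection{Admissible spaces}
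We call $X$ \emph{admissible} if $X=H^p$, or if $X=\Dpa$ with $p-2<\alpha<2p-2$. The second case includes $A^p_\alpha$ for $-1<\alpha<p-2$. The polynomials are dense in each admissible space, and $\h$ is bounded on it \cite{DiS,GGPS}. We attach to $X$ a number $\gamma=\gamma(X)\in(-\frac12,\frac12)$:
\[
\gamma(H^p)=\frac12-\frac1p,\qquad
\gamma(\Dpa)=\frac32-\frac{\alpha+2}p,\qquad
\gamma(A^p_\alpha)=\frac12-\frac{\alpha+2}p .
\]

\subsubsection{Spaces on a strip}
Put $\Sigma_\sigma=\{\tau:|\im\tau|<\sigma\}$ and $S=\Sigma_{\pi/2}$. Points of $S$ are written $\zeta=x+iy$, and $\phi_y(x)=\phi(x+iy)$. Let $L^p_\gamma$ be the space with norm $\|u\|_{p,\gamma}=\|e^{\gamma|x|}u\|_{L^p(\R)}$. For an admissible $X$, the space $Y=Y(X)$ consists of the \emph{odd} analytic functions on $S$ for which the following norm is finite:
\begin{align*}
\|\phi\|_Y&=\sup_{|y|<\pi/2}\|\phi_y\|_{p,\gamma}&&\text{if }X=H^p,\\
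\|\phi\|_Y^p&=\int_{-\pi/2}^{\pi/2}\big(\|\phi_y\|^p_{p,\gamma}+\|\phi'_y\|^p_{p,\gamma}\big)\cos^\alpha y\,dy&&\text{if }X=\Dpa .
\end{align*}

\section{Main results}\label{main}

Let $F$ be the Gauss hypergeometric function, and define even polynomials $P_n$ by
\[
\sum_{n=0}^\infty P_n(\tau)z^n=\frac1{1-z}\,F\Big(\frac12+i\tau,\frac12-i\tau;1;\frac z{z-1}\Big).
\]
For a polynomial $f(z)=\sum a_nz^n$ and $\zeta\in S$, set
\begin{equation}\label{U}
Uf(\zeta)=2\int_0^\infty\Big(\sum_na_nP_n(\tau)\Big)\frac{\sqrt{\pi\tau\tanh\pi\tau}}{\cosh\pi\tau}\,\sin\tau\zeta\,d\tau .
\end{equation}
For functions on $S$ or on $\R$, and for real $t$, set
\[
\K\phi(\zeta)=\int_\R\frac{\phi(\zeta+t)}{2\cosh(t/2)}\,dt,\qquad
C_t\phi(\zeta)=\frac{\phi(\zeta+t)+\phi(\zeta-t)}2 .
\]

\begin{theorem}\label{th:model}
For every admissible space $X$, the map $U$ extends to an isomorphism of $X$ onto $Y(X)$, and $U\h=\K U$.
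\end{theorem}

Invariant subspaces are always assumed to be closed. If $\Phi$ is a bounded Borel function on $[0,\pi]$, then $\Phi(\h)$ is defined on $H^2$ by the spectral theorem. We call it bounded on $X$ if its restriction to the polynomials extends to a bounded operator on $X$.

\begin{corollary}\label{co:basic}
Let $X$ be admissible.
\begin{itemize}
\item[(i)] A closed subspace $M\subset X$ is invariant under $\h$ if and only if $UM$ is invariant under every $C_t$.
\item[(ii)] The constant function $1$ is a cyclic vector for $\h$ on $X$.
\item[(iii)] If $\gamma(X)=0$, for instance if $X=A^4_0$, then for every $\Phi$ of bounded variation
\[
\|\Phi(\h)\|_{X\to X}\le C\big(\sup|\Phi|+\operatorname{Var}\Phi\big).
\]
\end{itemize}
\end{corollary}

On Hardy spaces the model can be written without analytic functions, and it identifies the commutant.

\begin{theorem}\label{th:hardy}
Let $1<p<\infty$.
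\begin{itemize}
\item[(i)] The operator $\h$ on $H^p$ is similar to the integral operator on $L^p(0,1)$ with kernel
\[
\frac1{s+t}-\frac1{1+st}.
\]
\item[(ii)] Let $p\ne2$ and $\sigma=|\frac12-\frac1p|$. The bounded operators on $H^p$ that commute with $\h$ are exactly the operators $\Phi(\h)$ with
\[
\Phi\Big(\frac\pi{\cosh\pi\tau}\Big)=m(\tau),\qquad\tau\in\R,
\]
where $m$ is even, bounded and analytic in $\Sigma_\sigma$, and its boundary function $m(\cdot+i\sigma)$ is a Fourier multiplier of $L^p(\R)$. The norm of $\Phi(\h)$ is comparable to the norm of this multiplier.
\end{itemize}
\end{theorem}

The admissible Hilbert spaces other than $H^2$ are $\mathcal D^2_\alpha$ and $A^2_{-\alpha}$, with $0<\alpha<1$. On these we can list all the invariant subspaces. Write $M_h$ for multiplication by $h$ on $H^2$.

\begin{theorem}\label{th:beurling}
Let $0<\alpha<1$ and
\[
\kappa(z)=\pi\Big/\cosh\Big((1-\alpha)\log\frac{1+\sqrt z}{1-\sqrt z}\Big),\qquad z\in\D .
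\]
\begin{itemize}
\item[(i)] There is an isomorphism $W:\mathcal D^2_\alpha\to H^2$ with $W\h=M_\kappa W$. The nonzero invariant subspaces of $\h$ are the spaces $W^{-1}(\theta H^2)$ with $\theta$ inner. A function $f$ is cyclic if and only if $Wf$ is outer. The commutant of $\h$ is $\{W^{-1}M_hW:h\in H^\infty\}$.
\item[(ii)] On $A^2_{-\alpha}$, the operator $\h$ is similar to $M_\kappa^*$. Its proper invariant subspaces correspond to the spaces $H^2\ominus\theta H^2$ with $\theta$ inner.
\end{itemize}
In both cases every invariant subspace is generated by one function.
\end{theorem}

For $p\neq2$ the situation is very different. Define the \emph{index} of an invariant subspace $M$ as the dimension of $M/\overline{(\h-\pi)M}$. The point $\pi=\kappa(0)$ plays the role that the origin plays for the shift. A subspace of index $n$ cannot be generated by fewer than $n$ functions, and every closed subspace between $\overline{(\h-\pi)M}$ and $M$ is invariant.

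\begin{theorem}\label{th:wild}
Let $X$ be admissible, with $p\ne2$ and $\gamma(X)\ne0$. Then $\h$ has invariant subspaces in $X$ of every index $n\in\{1,2,\dots,\infty\}$. This holds in particular on $H^p$ for every $p\ne2$.
\end{theorem}

Theorems~\ref{th:beurling} and~\ref{th:wild} combine to give a dichotomy.

\begin{corollary}
For an admissible space $X$ with $\gamma(X)\ne0$, the following are equivalent:
\begin{itemize}
\item[(i)] Every invariant subspace of $\h$ is generated by one function.
\item[(ii)] Every invariant subspace of $\h$ is finitely generated.
\item[(iii)] $p=2$.
\end{itemize}
\end{corollary}

We do not know whether this remains true when $\gamma(X)=0$. The construction behind Theorem~\ref{th:wild} also applies to the shift.

\begin{theorem}\label{th:shift}
Let $1<p<\infty$, $p\ne2$, and let $\mathcal S$ be the forward shift on $\ell^p(\mathbb N)$. For every $n\in\{1,2,\dots,\infty\}$ there is an $\mathcal S$-invariant subspace $M$ with $\dim M/\mathcal SM=n$.
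\end{theorem}

For $p>2$ this is a theorem of Abakumov and Borichev \cite{AB}, who also used lacunary series. We know of no earlier proof for $1<p<2$. That range is reached through Lemma~\ref{le:lac}.

Several ideas are borrowed. The proof of Theorem~\ref{th:model} starts from Rosenblum's diagonalization. It follows the pattern of transplantation theorems \cite{Sch} and of $L^p$ estimates for wave operators on the line \cite{W}. Theorem~\ref{th:beurling} has precedents for Toeplitz operators in \cite{D61,Y}. The successive approximation in Section~\ref{wild} is the method of S.~Brown \cite{Br}, in the form used for systems of equations in \cite{ABFP}.

Section~\ref{prel} collects the tools. Theorem~\ref{th:model} and Corollary~\ref{co:basic} are proved in Section~\ref{model}, Theorem~\ref{th:hardy} in Section~\ref{hardy}, and Theorem~\ref{th:beurling} in Section~\ref{hilbert}. Section~\ref{wild} contains the proofs of Theorems~\ref{th:wild} and~\ref{th:shift}. The notation $A\lesssim B$ means that $A\le CB$ with $C$ depending only on the space, and $A\asymp B$ means that $A\lesssim B\lesssim A$.

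\section{Preliminary results}\label{prel}

Let $\h_\lambda$ be the operator with matrix $\big(\frac1{j+k+\lambda}\big)$, so that $\h=\h_1$. For $\lambda\in\{1,\frac32\}$ put
\[
e^\lambda_\tau(z)=\sum_{n=0}^\infty P^\lambda_n(\tau)z^n=\frac1{1-z}\,F\Big(\frac12+i\tau,\frac12-i\tau;\lambda;\frac z{z-1}\Big),
\]
\[
w_1(\tau)=\frac{2\pi\tau\sinh\pi\tau}{\cosh^2\pi\tau},\qquad
w_{3/2}(\tau)=\frac{8\tau^2}{\cosh\pi\tau}.
\]
The $P_n^\lambda$ are real and even. They are the normalized continuous dual Hahn polynomials with parameters $(\lambda-\frac12,\frac12,\frac12)$ \cite[Section 9.3]{KLS}. We use Rosenblum's theorem \cite{R} in the following form, for which see \cite{KS}.

\begin{other}\label{th:ros}
For $\lambda\in\{1,\frac32\}$, the map $V_\lambda:\sum a_nz^n\mapsto\sum a_nP_n^\lambda$ is unitary from $H^2$ onto $L^2((0,\infty),w_\lambda\,d\tau)$. It carries $\h_\lambda$ to multiplication by $\pi/\cosh\pi\tau$.
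\end{other}

The series for $e^\lambda_\tau(z)$ converges in $L^2(w_\lambda)$ for each $z\in\D$. Hence
\begin{equation}\label{inv}
f(z)=\int_0^\infty V_\lambda f(\tau)\,e^\lambda_\tau(z)\,w_\lambda(\tau)\,d\tau,\qquad f\in H^2 .
\end{equation}

The next duality is standard. It follows from the M.~Riesz projection theorem and, for $\Dpa$, from the dyadic decomposition of the norm in \cite{MP}.

\begin{other}\label{th:dual}
Under the pairing $\langle\sum a_nz^n,\sum b_nz^n\rangle=\lim_{r\to1^-}\sum a_nb_nr^n$, the dual of $H^p$ is $H^{p'}$. The dual of an admissible $\Dpa$ is $\mathcal D^{p'}_\beta$, where $\frac\alpha p+\frac\beta{p'}=1$.
\end{other}

Thus the dual $X'$ of an admissible space is admissible, and $\gamma(X')=-\gamma(X)$. Since the Hilbert matrix is symmetric, the adjoint of $\h$ on $X$ is $\h$ on $X'$.

The function $\tanh(\zeta/2)$ maps $S$ conformally onto $\D$. Therefore
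\[
Jf(\zeta)=\frac{\sinh(\zeta/2)}{\cosh^2(\zeta/2)}\,f\big(\tanh^2(\zeta/2)\big)
\]
is a bijection of $\hol(\D)$ onto the odd analytic functions on $S$. Let $Q$ be the rectangle $\{|x|\le1,\ |y|\le\pi/4\}$.

\begin{lemma}\label{le:J}
Let $X$ be admissible. Then $\|f\|_X\asymp\|Jf\|_Y$ for $f\in\hol(\D)$. This remains true if the points of $Q$ are omitted from the integrals defining $\|\cdot\|_Y$.
\end{lemma}

\begin{proof}
Put $g(w)=wf(w^2)$, so that $\|g\|_X\asymp\|f\|_X$. Let $w=w(\zeta)=\tanh(\zeta/2)$, $\phi=Jf$ and $G=g\circ w=\cosh(\zeta/2)\phi$. On $S$ we have
\[
|\cosh(\zeta/2)|^2\asymp e^{|x|},\qquad|w'|\asymp e^{-|x|},\qquad1-|w|^2\asymp e^{-|x|}\cos y .
\]

Let $X=H^p$ and $\Psi=G\,(w')^{1/p}$. Then $|\Psi|\asymp e^{\gamma|x|}|\phi|$, and $\|\Psi_y\|_p^p$ is the integral of $|g|^p$ over a circular arc or segment joining $-1$ to $1$. Arc length on these curves is a Carleson measure, uniformly in $y$. Hence $\|\phi\|_Y\lesssim\|g\|_{H^p}$.

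Conversely, suppose that $\sup_y\|\Psi_y\|_p\le1$, and let $\frac12<r<1$. By subharmonicity, $\Psi(r\zeta)$ is bounded on $S$. Since $w'=(1-w^2)/2$, the function $\Psi(r\zeta)(w')^{-1/p}$ belongs, as a function of $w$, to the Smirnov class. The $L^p$ norm of its boundary values is bounded independently of $r$. Letting $r\to1$ gives $\|g\|_{H^p}\lesssim1$.

Now let $X=\Dpa$ and $a=\frac12-\gamma=\frac{\alpha+2-p}p>0$. A change of variables gives
\[
\|g\|^p_{\Dpa}\asymp\int_{-\pi/2}^{\pi/2}\|G'_y\|^p_{p,-a}\cos^\alpha y\,dy .
\]
For a smooth function $u$ and $x>0$,
\[
e^{-ax}|u(x)-u(0)|\le\int_0^xe^{-a(x-t)}e^{-at}|u'(t)|\,dt,
\]
and similarly for $x<0$. Young's inequality then yields
\[
\|u\|_{p,-a}\lesssim\|u'\|_{p,-a}+|u(0)|\lesssim\|u'\|_{p,-a}+\|u\|_{L^p(-1,1)} .
\]
Moreover $\int\|G_y\|^p_{L^p(-1,1)}\cos^\alpha y\,dy\lesssim\|g\|^p_{A^p_\alpha}\lesssim\|g\|^p_{\Dpa}$. So $\|G_y\|^p_{p,-a}$ may be added to the integrand in the formula for $\|g\|^p_{\Dpa}$. The equivalence follows, because $|G|+|G'|\asymp e^{|x|/2}(|\phi|+|\phi'|)$.

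Finally, Cauchy's formula and subharmonicity bound $\sup_Q(|\phi|+|\phi'|)$ by the $L^p$ norm of $\phi$ on a compact subset of $S\setminus Q$ surrounding $Q$. This proves the last assertion.
\end{proof}

We normalize the Fourier transform by $u(x)=\int_\R\hat u(\tau)e^{i\tau x}d\tau$, and write $m(D)u$ for the function with transform $m\hat u$. Let $\mathcal T$ be the class of those $u$ for which $\hat u$ is analytic in $\Sigma_{1/2}$ and decays faster than any power in each $\Sigma_\sigma$ with $\sigma<\frac12$. Then $C_c^\infty\subset\mathcal T\subset L^p_\gamma$ for $|\gamma|<\frac12$.

\begin{lemma}\label{le:mult}
Let $m$ be analytic in $\Sigma_{1/2}$, and suppose that
\[
A_\sigma(m)=\sup_{|\im\tau|\le\sigma}\big(|m(\tau)|+(1+|\tau|)|m'(\tau)|\big)<\infty,\qquad0\le\sigma<\tfrac12 .
\]
Then $\|m(D)u\|_{p,\gamma}\le C_pA_{|\gamma|}(m)\|u\|_{p,\gamma}$ for $u\in\mathcal T$ and $|\gamma|<\frac12$.
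\end{lemma}

\begin{proof}
Shifting the line of integration gives
\begin{equation}\label{shift}
e^{\pm\gamma x}\,m(D)u=m(D\pm i\gamma)\big(e^{\pm\gamma x}u\big).
\end{equation}
If $\gamma\ge0$, then $\|u\|_{p,\gamma}\asymp\|e^{\gamma x}u\|_p+\|e^{-\gamma x}u\|_p$, and Mikhlin's multiplier theorem applies. If $\gamma<0$, use the identity $\int(m(D)u)v=\int u\,(m(-D)v)$ for $v\in C_c^\infty$, together with the case already proved for $p'$ and $-\gamma$.
\end{proof}

Put $k(t)=1/(2\cosh(t/2))$. We shall use the classical formula
\begin{equation}\label{ft}
\int_\R\frac{\sinh\beta t}{\sinh t}\,e^{i\tau t}dt=\frac{\pi\sin\pi\beta}{\cosh\pi\tau+\cos\pi\beta},\qquad|\re\beta|<1 .
\end{equation}
For $\beta=\frac12$ it says that $\K$ has the Fourier multiplier $\pi/\cosh\pi\tau$.

On $L^p_\gamma$ and on $Y$ we have $\|C_t\|\le e^{|\gamma t|}$, and $t\mapsto C_t$ is strongly continuous. On $Y$ it suffices to check continuity on the functions $Jf$ with $f$ a polynomial, and all derivatives of these are $O(e^{-|x|/2})$. Hence $\K$ is bounded on both spaces, and
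\begin{equation}\label{powers}
\K^n\phi=\int_\R k^{*n}(t)\,C_t\phi\,dt,\qquad n\ge1 .
\end{equation}

\begin{lemma}\label{le:dens}
Let $h$ be even and continuous on $\R$, with $h(t)=O(e^{\sigma|t|})$ for some $0\le\sigma<\frac12$. If $\int k^{*n}h=0$ for all $n\ge1$, then $h=0$.
\end{lemma}

\begin{proof}
For $\beta$ near $\frac12$, formula \eqref{ft} gives
\[
\frac{\sinh\beta t}{\sinh t}=\sin\pi\beta\sum_{n=0}^\infty\Big(-\frac{\cos\pi\beta}\pi\Big)^nk^{*(n+1)}(t),
\]
with convergence in the convolution algebra $L^1(e^{\sigma|t|}dt)$. The function $\beta\mapsto\int\frac{\sinh\beta t}{\sinh t}h(t)\,dt$ is analytic for $|\re\beta|<1-\sigma$ and vanishes near $\frac12$, so it vanishes identically. Differentiating and taking $\beta$ imaginary, we find that the even integrable function $th(t)/\sinh t$ has zero Fourier transform.
\end{proof}

\section{The convolution model}\label{model}

We first show that $J$ turns $\h_{3/2}$ into $\K$, and then that $\h$ is similar to $\h_{3/2}$.

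If $z=\tanh^2(\zeta/2)$, then $z/(z-1)=-\sinh^2(\zeta/2)$. The standard evaluations of the two hypergeometric functions give
\begin{equation}\label{Je}
Je_\tau^{3/2}(\zeta)=\frac{\sin\tau\zeta}{2\tau},\qquad
Je_\tau^1(\zeta)=\sinh(\zeta/2)\,\mathsf P_{-\frac12+i\tau}(\cosh\zeta),
\end{equation}
where $\mathsf P_\nu$ is the Legendre function. Extend $V_{3/2}f$ to $\R$ as an even function. By \eqref{inv} and \eqref{Je}, for $f\in H^2$ and $\zeta\in S$,
\begin{equation}\label{Jf}
Jf(\zeta)=\int_\R b_f(\tau)e^{i\tau\zeta}d\tau,\qquad
b_f(\tau)=\frac{V_{3/2}f(\tau)\,w_{3/2}(\tau)}{4i\tau}=\frac{-2i\tau\,V_{3/2}f(\tau)}{\cosh\pi\tau}.
\end{equation}
Theorem~\ref{th:ros} and \eqref{ft} now show that $J\h_{3/2}f=\K Jf$ for polynomials $f$. By Lemma~\ref{le:J}, the operator $\h_{3/2}$ is bounded on every admissible space, and there
\begin{equation}\label{32}
J\h_{3/2}=\K J .
\end{equation}

Define an operator on $H^2$ by
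\[
Tf=V_1^{-1}\Big(\sqrt{w_{3/2}/w_1}\;V_{3/2}f\Big).
\]
By Theorem~\ref{th:ros}, $T$ is unitary, its matrix is real, and $\h T=T\h_{3/2}$. The main step is the following estimate.

\begin{lemma}\label{le:T}
If $X$ is admissible, then $\|Tf\|_X\lesssim\|f\|_X$ for all polynomials $f$.
\end{lemma}

\begin{proof}
Let $S_+=\{\zeta\in S\setminus Q:x>0\}$, which is a connected open set, and let $q(\zeta)=1/(1-e^{2\zeta})$. At a point of $S_+$, either $x>1$, or else $\re e^{2\zeta}<0$ and $|e^{2\zeta}|>1$. Hence
\begin{equation}\label{q}
|q|\le2^{-1/2}\quad\text{on }S_+,\qquad\text{and}\qquad q'=2q(q-1).
\end{equation}
For real $\tau\ne0$ we use the connection formula \cite[Sections 3.2 and 3.3]{E}
\begin{equation}\label{conn}
\mathsf P_{-\frac12+i\tau}(\cosh\zeta)=\frac1{\sqrt{2\pi\sinh\zeta}}\sum_\pm\frac{\Gamma(\pm i\tau)}{\Gamma(\frac12\pm i\tau)}\,e^{\pm i\tau\zeta}\,F\Big(\frac12,\frac12;1\mp i\tau;q(\zeta)\Big).
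\end{equation}
To check it, multiply both sides by $\sqrt{\sinh\zeta}$. They then solve the equation $u''+\big(\tau^2+\frac1{4\sinh^2\zeta}\big)u=0$ and have the same asymptotics as $\zeta\to+\infty$. By analytic continuation, \eqref{conn} holds throughout $S_+$.

Let $\phi=Jf$. By \eqref{inv} and \eqref{Jf},
\[
JTf(\zeta)=\int_0^\infty4i\tau\,b_f(\tau)\sqrt{\frac{w_1(\tau)}{w_{3/2}(\tau)}}\;Je^1_\tau(\zeta)\,d\tau,\qquad
\frac{w_1(\tau)}{w_{3/2}(\tau)}=\frac{\pi\tanh\pi\tau}{4\tau}.
\]
Insert \eqref{Je} and \eqref{conn}, and use that $\tau b_f(\tau)$ is even. For $\zeta\in S_+$ this gives
\begin{equation}\label{JT}
JTf(\zeta)=\sqrt{\tanh(\zeta/2)}\int_\R b_f(\tau)\,m(\tau)\,e^{i\tau\zeta}\,F\Big(\frac12,\frac12;1-i\tau;q(\zeta)\Big)d\tau,
\end{equation}
where
\[
m(\tau)=\Big(\frac{\tanh\pi\tau}\tau\Big)^{1/2}\frac{\Gamma(1+i\tau)}{\Gamma(\frac12+i\tau)} .
\]
The function $\tau^{-1}\tanh\pi\tau$ is analytic and zero-free in $\Sigma_{1/2}$, so $m$ is analytic there. By Stirling's formula, $m=O(1)$ and $m'/m=O(1/|\tau|)$ at infinity in each smaller strip. Thus Lemma~\ref{le:mult} applies to $m$.

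Next write $F(\frac12,\frac12;1-i\tau;q)=\sum_{n\ge0}c_nr_n(\tau)q^n$. Here $c_n=((\frac12)_n/n!)^2\le1$, $r_0=1$, and
\[
r_n(\tau)=\frac{n!}{(1-i\tau)_n}=n\int_0^\infty e^{i\tau t}e^{-t}(1-e^{-t})^{n-1}dt,\qquad n\ge1 .
\]
So $|r_n|\le1$ on $\R$. For $n\ge1$, the operator $r_n(D)$ is an average of translations, and its norm on $L^p_\gamma$ is at most $n\int_0^\infty e^{(|\gamma|-1)t}dt\le2n$. Formula \eqref{JT} becomes
\[
JTf(\zeta)=\sqrt{\tanh(\zeta/2)}\,\sum_{n=0}^\infty c_n\,q(\zeta)^n\,\big(r_n(D)m(D)\phi_y\big)(x),\qquad\zeta\in S_+ .
\]

Since $V_{3/2}f$ is a polynomial, \eqref{Jf} shows that $\phi_y$ and $\phi_y'$ belong to $\mathcal T$. The function $\sqrt{\tanh(\zeta/2)}$ and its derivative are bounded on $S_+$. By \eqref{q}, the series may be differentiated term by term. Therefore, uniformly in $y$,
\[
\|(\one_{S_+}JTf)_y\|_{p,\gamma}\lesssim\|\phi_y\|_{p,\gamma},\qquad
\|(\one_{S_+}(JTf)')_y\|_{p,\gamma}\lesssim\|\phi_y\|_{p,\gamma}+\|\phi'_y\|_{p,\gamma}.
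\]
As $JTf$ and $\phi$ are odd, the same bounds hold on $-S_+$. Lemma~\ref{le:J} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
By Lemma~\ref{le:T}, $T$ extends boundedly to $X$ and to $X'$. The adjoint of the second extension is a bounded operator $T^t$ on $X$, whose matrix is the transpose of that of $T$.

Suppose that $A$ and $B$ are bounded on $X$ and that their matrices are bounded on $\ell^2$. Then, by Theorem~\ref{th:dual},
\[
\langle ABz^l,z^j\rangle=\lim_{r\to1^-}\sum_nA_{jn}B_{nl}r^n=\sum_nA_{jn}B_{nl}.
\]
Hence the identities $TT^t=T^tT=I$ and $\h T=T\h_{3/2}$ pass from $H^2$ to $X$. The same argument shows that the operators $T^t$ on $X$ and on $H^2$ agree on $X\cap H^2$.

By Lemma~\ref{le:J} and \eqref{32}, $JT^{-1}$ is an isomorphism of $X$ onto $Y$ that carries $\h$ to $\K$. For $f\in H^2$, \eqref{inv} and \eqref{Je} give
\[
JT^{-1}f(\zeta)=\int_0^\infty V_1f(\tau)\sqrt{w_1(\tau)w_{3/2}(\tau)}\;\frac{\sin\tau\zeta}{2\tau}\,d\tau .
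\]
This is \eqref{U}, so $U=JT^{-1}$.
\end{proof}

The last formula and Theorem~\ref{th:ros} also show that, for bounded Borel functions $\Phi$,
\begin{equation}\label{calc}
(U\Phi(\h)f)_y=m_\Phi(D)(Uf)_y,\qquad m_\Phi(\tau)=\Phi\Big(\frac\pi{\cosh\pi\tau}\Big),\quad f\in H^2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{co:basic}]
(i) If $UM$ is invariant under every $C_t$, then it is invariant under $\K$ by \eqref{powers}. Conversely, let $UM$ be invariant under $\K$. Take $\phi\in UM$ and a functional $\Lambda$ that annihilates $UM$. By \eqref{powers}, Lemma~\ref{le:dens} applies to $h(t)=\Lambda(C_t\phi)$. So $h=0$, and $C_t\phi\in UM$ by the Hahn--Banach theorem.

(ii) Shifting the line of integration in the Fourier representation of $U1$ shows that all derivatives of $U1$ are $O(e^{-\sigma|x|})$ on $S$, for every $\sigma<\frac12$. Hence $2t^{-2}(C_t\psi-\psi)\to\psi''$ in $Y$ as $t\to0$, whenever $\psi$ is a derivative of $U1$ of even order. By (i), all these derivatives lie in the $\K$-invariant subspace generated by $U1$. That subspace therefore contains $Uz^n=P_n(D)U1$ for every $n$.

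(iii) The function $m_\Phi$ has variation at most $2\operatorname{Var}\Phi$. By Stechkin's theorem, it is a Fourier multiplier of $L^p(\R)$ with norm at most $C(\sup|\Phi|+\operatorname{Var}\Phi)$. Apply this on each horizontal line to \eqref{calc} and to its derivative.
\end{proof}

\section{Hardy spaces and the commutant}\label{hardy}

In this section $X=H^p$, $\gamma=\frac12-\frac1p$, and $L$ is the subspace of odd functions in $L^p_\gamma$.

\begin{proof}[Proof of Theorem~\ref{th:hardy}]
(i) For odd $u\in\mathcal T$ put
\[
Bu(\zeta)=\int_\R\frac{\hat u(\tau)\,e^{i\tau\zeta}}{2\cosh(\pi\tau/2)}\,d\tau .
\]
Then $(Bu)_y=m_y(D)u$, where
\[
m_y(\tau)=\frac{e^{-(\pi/2+y)\tau}}{1+e^{-\pi\tau}}=\frac{e^{(\pi/2-y)\tau}}{1+e^{\pi\tau}} .
\]
These functions satisfy the hypothesis of Lemma~\ref{le:mult} uniformly for $|y|\le\pi/2$. Hence $\|Bu\|_Y\lesssim\|u\|_{p,\gamma}$. Also, $Bu$ is continuous on $\overline S$ and $u=(Bu)_{\pi/2}+(Bu)_{-\pi/2}$. Fatou's lemma gives $\|u\|_{p,\gamma}\le2\|Bu\|_Y$.

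By \eqref{Jf}, the range of $B$ contains $Jf$ for every polynomial $f$. So $B$ extends to an isomorphism of $L$ onto $Y$, and $B\K=\K B$. Thus $Z=B^{-1}U$ is an isomorphism of $H^p$ onto $L$ with $Z\h=\K Z$.

The map $u\mapsto s^{-1/2}u(-\log s)$ is a multiple of an isometry of $L$ onto $L^p(0,1)$. On odd functions, $\K$ has the kernel $k(x-x')-k(x+x')$ for $x,x'>0$. With $s=e^{-x}$ and $t=e^{-x'}$, this kernel equals $\sqrt{st}\,\big(\frac1{s+t}-\frac1{1+st}\big)$. This proves (i).

(ii) The matrices of $\h$ and $\Phi(\h)$ are symmetric, and $L^p(\R)$ and $L^{p'}(\R)$ have the same multipliers. By duality we may therefore assume that $p>2$, so that $\gamma=\sigma>0$. Then $L\subset L^1\cap L^2$, and $Z$ is the restriction of the corresponding isomorphism on $H^2$. In view of \eqref{calc}, we must show that the commutant of $\K$ on $L$ consists of the operators $m(D)$ with $m$ as in the statement.

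Suppose that $m$ is bounded and analytic in $\Sigma_\gamma$. Then \eqref{shift} holds for $u\in C_c^\infty$, by Cauchy's theorem and dominated convergence. For odd $u$ we have $\|u\|_{p,\gamma}\asymp\|e^{\gamma x}u\|_p$. So if $m$ is even and $m(\cdot+i\gamma)$ is a multiplier, then $m(D)$ is bounded on $L$ with the required estimate. It clearly commutes with $\K$.

Conversely, let $R$ be bounded on $L$ and commute with $\K$. Apply Lemma~\ref{le:dens} to $h(t)=\Lambda(RC_tu-C_tRu)$, where $u\in L$ and $\Lambda\in L^*$. It shows that $R$ commutes with every $C_t$, and hence with convolution by every even test function.

If $g_1,g_2\in C_c^\infty$ are even, then $g_1*g_2'=g_2*g_1'$. Applying $R$ and taking transforms, we get
\[
\hat g_1\,\widehat{Rg_2'}=\hat g_2\,\widehat{Rg_1'}\qquad\text{in }\Sigma_\gamma .
\]
Thus $m(\tau)=\widehat{Rg'}(\tau)/(i\tau\hat g(\tau))$ does not depend on the even test function $g\ne0$. Since $\widehat{Rg'}$ is odd and the functions $\hat g$ have no common zero, $m$ is even and analytic in $\Sigma_\gamma$. By density, $\widehat{Ru}=m\hat u$ for all $u\in L$. For $\tau\ne0$, the functional $u\mapsto\hat u(\tau)$ is an eigenvector of $R^*$ with eigenvalue $m(\tau)$. Hence $|m|\le\|R\|$.

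Finally, take $\psi\in C_c^\infty$ and put
\[
u_s(x)=e^{-\gamma x}\psi(x-s)-e^{\gamma x}\psi(-x-s).
\]
This function is odd, and $\|u_s\|_{p,\gamma}=2^{1/p}\|\psi\|_p$ for large $s$. The $L^2$ norm of $e^{2\gamma x}\psi(-x-s)$ tends to $0$ as $s\to\infty$. So, by \eqref{shift}, the functions $e^{\gamma(x+s)}(Ru_s)(x+s)$ converge in $L^2$ to $m(D+i\gamma)\psi$. Fatou's lemma along a subsequence gives
\[
\|m(D+i\gamma)\psi\|_p\le2^{1/p}\|R\|\,\|\psi\|_p .\qedhere
\]
\end{proof}

\section{Invariant subspaces for $p=2$}\label{hilbert}

\begin{proof}[Proof of Theorem~\ref{th:beurling}]
(i) Here $X=\mathcal D^2_\alpha$ and $\gamma=(1-\alpha)/2>0$. Let $\mathcal E$ be the space of even functions in the Hardy space $H^2(\Sigma_\gamma)$, with $\|\Psi\|^2=\sum_\pm\int_\R|\Psi(\xi\pm i\gamma)|^2d\xi$. For $\Psi\in\mathcal E$ put
\[
b(\tau)=\frac{\tau\,\Psi(\tau)}{(1+\tau^2)^{(3-\alpha)/4}\cosh(\pi\tau/2)},\qquad
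\phi(\zeta)=\int_\R b(\tau)e^{i\tau\zeta}d\tau .
\]
The function $\phi$ is odd and analytic on $S$. By the Paley--Wiener theorem for a strip,
\[
\|\phi_y\|^2_{2,\gamma}+\|\phi'_y\|^2_{2,\gamma}\asymp\sum_\pm\int_\R|b(\xi\pm i\gamma)|^2(1+\xi^2)e^{-2y\xi}d\xi .
\]
Moreover,
\[
\int_{-\pi/2}^{\pi/2}e^{-2y\xi}\cos^\alpha y\,dy\asymp\frac{e^{\pi|\xi|}}{(1+|\xi|)^{1+\alpha}},\qquad
|b(\xi\pm i\gamma)|^2\asymp\frac{e^{-\pi|\xi|}\,|\Psi(\xi\pm i\gamma)|^2}{(1+|\xi|)^{1-\alpha}} .
\]
It follows that $\|\phi\|_Y\asymp\|\Psi\|$. By \eqref{Jf}, the range of $\Psi\mapsto\phi$ contains $Jf$ for every polynomial $f$. So this map is an isomorphism of $\mathcal E$ onto $Y$. It carries multiplication by $\pi/\cosh\pi\tau$ to $\K$.

By conformal mapping, the formula
\[
\Psi(\tau)=\frac{h\big(\tanh^2(\pi\tau/4\gamma)\big)}{\cosh(\pi\tau/4\gamma)}
\]
defines a multiple of a unitary map $h\mapsto\Psi$ of $H^2$ onto $\mathcal E$. Since
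\[
\kappa\big(\tanh^2(\pi\tau/4\gamma)\big)=\frac\pi{\cosh\pi\tau},
\]
Theorem~\ref{th:model} gives the isomorphism $W$.

On $\overline{\Sigma_\gamma}$, the function $\pi/\cosh\pi\tau$ has no zeros, tends to $0$ at infinity, and takes equal values only at $\tau$ and $-\tau$. Thus $\kappa$ extends to a homeomorphism of $\overline\D$ onto a closed Jordan domain, with $\kappa(1)=0$. By Mergelyan's theorem applied to $\kappa^{-1}$, the function $z$ is a uniform limit of polynomials in $\kappa$. Also, $\kappa$ is a uniform limit of polynomials in $z$.

Hence $M_\kappa$ and $M_z$ generate the same norm-closed unital algebra. They therefore have the same invariant subspaces, cyclic vectors and commutant. The assertions follow from Beurling's theorem and the fact that the commutant of $M_z$ is $\{M_h:h\in H^\infty\}$. The subspace $\theta H^2$ is generated by $\theta$.

(ii) By Theorem~\ref{th:dual}, $A^2_{-\alpha}=\mathcal D^2_{2-\alpha}$ is the dual of $\mathcal D^2_\alpha$. So $\h$ on this space is similar to the transpose of $M_\kappa$. The transpose is $M_\kappa^*$, because $\kappa$ has real coefficients. Its invariant subspaces are those of $M_z^*$. The space $H^2\ominus\theta H^2$ is generated by $M_z^*\theta$, and $M_z^*$ has cyclic vectors in $H^2$ \cite{DSS}.
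\end{proof}

\section{Invariant subspaces for $p\ne2$}\label{wild}

Throughout this section $p\ne2$ and $r=\max(p,p')$, so that $2<r<\infty$. We first solve an infinite system of convolution equations on $\Z$. We then transfer the solution to $X$ by Theorem~\ref{th:model}.

Let $c_{00}$ be the space of finitely supported sequences on $\Z$. Following Fig\`a-Talamanca \cite{FT}, put
\[
\|w\|_A=\inf\Big\{\sum_l\|c_l\|_p\|d_l\|_{p'}:\ w=\sum_lc_l*d_l\Big\},\qquad w\in c_{00},
\]
where the sums are finite and $c_l,d_l\in c_{00}$. This norm is invariant under translations and reflection, and
\begin{equation}\label{A}
\begin{gathered}
\|w\|_\infty\le\|w\|_A\le\|w\|_r\le\|w\|_1,\\
\|c*d\|_A\le\|c\|_r\|d\|_{r'},\qquad\|c*w\|_A\le\|c\|_1\|w\|_A .
\end{gathered}
\end{equation}
The key point is that the bound $\|w\|_A\le\|w\|_r$ is not of the right order on lacunary sets.

\begin{lemma}\label{le:lac}
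Let $N\ge1$ be an integer and $E=\{N3^l:0\le l<L\}$. Then $\|\one_E\|_A=o(L^{1/r})$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Fix $j\ge1$ and let $L>2j$. Let $E_j$ be the set of sums of $j$ distinct elements of $E$. Let $D_i$ be the set of signed sums of $2i+1$ distinct elements of $E$, with $i+1$ plus signs and $i$ minus signs. Then $D_0=E$ and $|D_i|\le L^{2i+1}$.

Expansions in base $3$ with digits $0,\pm1$ are unique. Sort the pairs formed by a $(j+1)$-element subset and a $j$-element subset of $E$ according to the size $j-i$ of their intersection. This gives
\[
\one_{E_{j+1}}*\one_{-E_j}=\sum_{i=0}^j\binom{L-2i-1}{j-i}\one_{D_i}.
\]
Isolating the term $i=0$ and using \eqref{A}, we obtain
\[
\binom{L-1}j\|\one_E\|_A\le\binom L{j+1}^{1/r}\binom Lj^{1/r'}+\sum_{i=1}^jL^{j-i+(2i+1)/r}.
\]
The last sum is $o(L^{j+1/r})$, because $r>2$. Hence
\[
\limsup_{L\to\infty}L^{-1/r}\|\one_E\|_A\le(j+1)^{-1/r}.
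\]
Since $j$ is arbitrary, the lemma follows.
\end{proof}

Fix $0\le\rho<1$. For a sequence $c$ supported in the negative integers, define
\[
c^\sharp(n)=c(n)\quad(n\le0),\qquad c^\sharp(n)=-\rho^nc(-n)\quad(n>0).
\]

\begin{lemma}\label{le:step}
Let $w\in c_{00}$ and $\ep>0$. There are $c,d\in c_{00}$, with $c$ supported in the negative integers, such that
\[
\|c\|_p^p=\|d\|_{p'}^{p'}\le2\|w\|_A,\qquad
\|c^\sharp*d-w\|_A+\|c^\sharp\|_A+\|d\|_A<\ep .
\]
\end{lemma}

\begin{proof}
Translating $c$ to the left and $d$ to the right by the same amount changes neither $c*d$ nor the norms of $c$ and $d$. As the amount tends to infinity, $\|c^\sharp-c\|_1\to0$. By \eqref{A}, it is therefore enough to prove the lemma with $c$ in place of $c^\sharp$ and with no condition on the support. We may assume that $w\ne0$.

Consider first a single convolution $w=c_0*d_0$, scaled so that $\|c_0\|_p^p=\|d_0\|_{p'}^{p'}=s$. Then $s=\|c_0\|_p\|d_0\|_{p'}$. Take $E$ as in Lemma~\ref{le:lac}, with $N$ larger than the diameters of the two supports, and put
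\[
c=L^{-1/p}\,c_0*\one_{-E},\qquad d=L^{-1/p'}\,d_0*\one_E .
\]
The translates in each of these sums have disjoint supports, so $\|c\|_p^p=\|d\|_{p'}^{p'}=s$. The nonzero differences of elements of $E$ are distinct, so
\[
\|c*d-w\|_A\le\|w\|_1\,\big\|L^{-1}\one_{-E}*\one_E-\one_{\{0\}}\big\|_r\le\|w\|_1L^{2/r-1}.
\]
This tends to $0$ as $L\to\infty$. So do $\|c\|_A$ and $\|d\|_A$, by \eqref{A} and Lemma~\ref{le:lac}.

In general, write $w=\sum_lw_l$ as a finite sum of single convolutions, with corresponding numbers $s_l$ satisfying $\sum s_l\le2\|w\|_A$. Choose the pairs $(c_l,d_l)$ successively by the first step, so that
\[
\|c_l*d_l-w_l\|_A+\|c_l\|_A+\|d_l\|_A<\ep_l .
\]
Translate each pair as above, so that the $c_l$ have disjoint supports and so do the $d_l$. Then $c=\sum c_l$ and $d=\sum d_l$ satisfy $\|c\|_p^p=\|d\|_{p'}^{p'}=\sum s_l$. For $i<l$,
\[
\|c_i*d_l\|_A+\|c_l*d_i\|_A\le\ep_l\big(\|c_i\|_1+\|d_i\|_1\big).
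\]
Each $\ep_l$ may be chosen after the earlier pairs have been fixed. So the sum of all the errors can be made less than $\ep$.
\end{proof}

\begin{lemma}\label{le:system}
Let $\omega\in\ell^1(\Z)$. There are sequences $c_j\in\ell^p(\Z)$, supported in the negative integers, and $d_i\in\ell^{p'}(\Z)$, such that
\[
c_j^\sharp*d_i=\delta_{ij}\,\omega,\qquad i,j\ge1 .
\]
\end{lemma}

\begin{proof}
Choose $\omega_n\in c_{00}$ with $\|\omega-\omega_n\|_1<2^{-n}$. At stage $n$ we shall have finitely supported $c_1,\dots,c_n$ and $d_1,\dots,d_n$ such that
\begin{equation}\label{stage}
\|c_j^\sharp*d_i-\delta_{ij}\omega_n\|_A<2^{-n},\qquad1\le i,j\le n .
\end{equation}
At stage $0$ there is nothing to choose. To pass from $n$ to $n+1$, start with $c_{n+1}=d_{n+1}=0$ and put
\[
w_{ij}=\delta_{ij}\omega_{n+1}-c_j^\sharp*d_i,\qquad1\le i,j\le n+1 .
\]
Then $\|w_{ij}\|_A\le3\cdot2^{-n}$ unless $i=j=n+1$.

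Go through the pairs $(i,j)$ one at a time. Apply Lemma~\ref{le:step} to $w_{ij}$, and add the resulting $c$ to $c_j$ and $d$ to $d_i$. This adds $w_{ij}$ to the $(i,j)$ convolution, up to an error of norm less than $\ep$. All other changes, in this and in the remaining convolutions, are of the form $c^\sharp*d_{i'}$ or $c_{j'}^\sharp*d$. By \eqref{A}, their norms are at most $\ep$ times the $\ell^1$ norms of sequences already chosen. Taking $\ep$ small enough at each step, we obtain \eqref{stage} for $n+1$.

For $j\le n$, this stage changes $c_j$ by at most $(n+1)(6\cdot2^{-n})^{1/p}$ in $\ell^p$. It changes $d_j$ by at most $(n+1)(6\cdot2^{-n})^{1/p'}$ in $\ell^{p'}$. These bounds are summable, so every $c_j$ and every $d_i$ converges. By H\"older's inequality the convolutions converge uniformly, and \eqref{A} and \eqref{stage} identify their limits.
\end{proof}

Both theorems will follow from one observation. Suppose that $R$ is a bounded operator, and that vectors $f_j$ and bounded functionals $g_i$ satisfy
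\begin{equation}\label{bi}
\langle R^lf_j,g_i\rangle=\mu^l\delta_{ij},\qquad l\ge0,\quad i,j\ge1,
\end{equation}
for some scalar $\mu$, where $0^0=1$. Let $M$ be the invariant subspace generated by $f_1,\dots,f_n$, or by all the $f_j$ if $n=\infty$. The $g_i$ annihilate $(R-\mu)M$, so the generators are linearly independent modulo $\overline{(R-\mu)M}$. They also span a dense subspace of the quotient. Therefore
\[
\dim M/\overline{(R-\mu)M}=n .
\]

\begin{proof}[Proof of Theorem~\ref{th:wild}]
We must find $f_j\in X$ and $g_i\in X'$ that satisfy \eqref{bi} with $R=\h$ and $\mu=\pi$. Since $\langle\h^lf,g\rangle=\langle f,\h^lg\rangle$, this problem is the same for $X$ and for $X'$. So we may assume that $\gamma>0$. By Theorem~\ref{th:model}, we may work with $\K$ on $Y$.

Let $\chi(n)$ equal $1$ for $n>0$, $\frac12$ for $n=0$, and $0$ for $n<0$. Apply Lemma~\ref{le:system} with $\rho=e^{-2\gamma}$ and $\omega(n)=e^{-\gamma n}\chi(n)$, and put
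\[
u_j(n)=e^{\gamma n}c_j^\sharp(n),\qquad v_i(n)=e^{\gamma n}d_i(n).
\]
Then $u_j$ is odd, $(e^{\gamma|n|}u_j(n))\in\ell^p$, and
\[
u_j*v_i=\delta_{ij}\chi,\qquad(|u_j|*|v_i|)(n)=O(e^{\gamma|n|}).
\]

Let
\[
\eta(\zeta)=\pi^{-1/2}\int_{-1/2}^{1/2}e^{-(\zeta-s)^2}ds .
\]
This function is even and entire, $|\eta|+|\eta'|=O(e^{-|x|})$ on $S$, and $\sum_n\eta(t-n)=1$ for real $t$. Define
\[
\phi_j(\zeta)=\sum_nu_j(n)\eta(\zeta-n),\qquad\Lambda_i\phi=2\sum_nv_i(n)\phi(-n).
\]
The function $\phi_j$ is odd. By Young's inequality, the $L^p_\gamma$ norms of $(\phi_j)_y$ and $(\phi_j')_y$ are bounded in $y$. Thus $\phi_j\in Y$. Subharmonicity gives $\sum_n|\phi(n)|^pe^{p\gamma|n|}\lesssim\|\phi\|_Y^p$, so $\Lambda_i$ is a bounded functional on $Y$.

Put $\Theta(t)=\sum_n\chi(n)\eta(t-n)$. Since $\chi(n)+\chi(-n)=1$, we have $\Theta(t)+\Theta(-t)=1$. For real $t$,
\[
\sum_nv_i(n)\phi_j(t-n)=\sum_n(u_j*v_i)(n)\,\eta(t-n)=\delta_{ij}\Theta(t),
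\]
and the corresponding sums of absolute values are $O(e^{\gamma|t|})$. Taking $t=0$ gives $\Lambda_i\phi_j=\delta_{ij}$. For $l\ge1$, the kernel $k^{*l}$ is even, has integral $\pi^l$, and is integrable against $e^{\gamma|t|}$. By Fubini's theorem,
\[
\Lambda_i(\K^l\phi_j)=2\delta_{ij}\int_\R k^{*l}(t)\Theta(t)\,dt=\pi^l\delta_{ij}.
\]
This is \eqref{bi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shift}]
Apply Lemma~\ref{le:system} with $\rho=0$ and $\omega=\one_{\{0\}}$. For $n\ge1$ put $f_j(n)=c_j(-n)$ and $g_i(n)=d_i(n)$. Then $\langle\mathcal S^lf_j,g_i\rangle=(c_j*d_i)(l)$ for $l\ge0$, so \eqref{bi} holds with $R=\mathcal S$ and $\mu=0$. The subspace $\mathcal SM$ is closed because $\mathcal S$ is an isometry.
\end{proof}

\end{document}
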